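\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{ass}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\hT}{\widehat{\Theta}}
\newcommand{\PGL}[1]{\mathrm{PGL}(#1,\R)}

\begin{document}

\title{Earthquakes for higher Teichm\"uller spaces}
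\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an earthquake theorem in higher rank. On a surface with at least two punctures, every positive representation into $\PGL{n}$ is obtained from any given hyperbolic structure by a left earthquake along a unique higher lamination. These earthquakes extend Thurston's earthquakes, as well as positive cataclysms and eruptions along ideal triangulations. We define them as straight lines in charts given by the cluster scattering diagram, which we show to converge on a neighborhood of the whole Fuchsian locus. The earthquake map is equivariant, bi-Lipschitz and volume-preserving. The construction applies to every quiver with a reddening sequence, on a non-empty invariant open set of base points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Thurston's earthquake theorem says that a hyperbolic structure on a closed surface can be deformed into any other by shearing to the left along a unique measured lamination \cite{Thu86}. It underlies Kerckhoff's solution of the Nielsen realization problem \cite{Ker83}, and it also holds for surfaces with holes \cite{BKS11}. Finding counterparts of earthquakes is one of the problems of higher Teichm\"uller theory raised in \cite[Section 9]{Wie18}.

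Shearing along an ordinary geodesic lamination does make sense in higher rank. This leads to the \emph{cataclysms} of Dreyer \cite{Dre13} and Pfeil \cite{Pfe22}, see also \cite{Jun26}. But cataclysms along a maximal lamination $\PGL{n}$-shear only its leaves: they form a family whose dimension is linear in $n$, while the dimension of the space of representations is quadratic in $n$. The missing directions are the \emph{eruptions} of \cite{SWZ20}. An earthquake theorem therefore calls for more general laminations.

Let $S$ be a closed oriented surface with at least two punctures, and with at least four if its genus is zero. Fock and Goncharov \cite{FG06} defined the higher Teichm\"uller space $\X_n(S)$ of positive framed representations $\pi_1(S)\to\PGL{n}$. It has a global chart for every \emph{seed} of a cluster structure. The space $\La_n(S)$ of \emph{higher laminations} is its tropicalization, and has a chart for each seed as well. For $n=2$, these are the spaces of hyperbolic structures and of measured laminations, with shear coordinates. If a higher lamination $\lambda$ has non-negative coordinates in some seed, there is an obvious left earthquake along it, namely
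\begin{equation}\label{eq:pre}
E_\lambda(x)=x+\lambda \qquad\text{in the coordinates of that seed.}
\end{equation}
In the seed of a triangulation, this is a cataclysm along the edges together with eruptions in the triangles.

We call the set of such $\lambda$, for a fixed seed, a \emph{cluster cone}. For $n=2$ the cluster cones are dense \cite{Yur20}, so \eqref{eq:pre} determines all earthquakes. Asaka, Ishibashi and Kano \cite{AIK} proved an earthquake theorem for cluster structures of finite type, where the cones cover everything. In higher rank the cones are typically not dense, and they point out that it is then a problem even to extend \eqref{eq:pre} equivariantly \cite[Section 1.2]{AIK}. We construct such an extension near the Fuchsian locus, and prove the earthquake theorem for it.

\begin{introtheorem}[Theorem \ref{thm:surface}]\label{thm:A}
For every $n\geq2$ there are an open neighborhood $\U\subset\X_n(S)$ of the Fuchsian locus, invariant under the mapping class group, and a continuous equivariant map
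\[
\La_n(S)\times\U\to\X_n(S),\qquad(\lambda,x)\mapsto E_\lambda(x),
\]
given by \eqref{eq:pre} on the cluster cones, such that $\lambda\mapsto E_\lambda(x)$ is a homeomorphism for each $x\in\U$. In particular, every positive representation is obtained from any given hyperbolic structure by the left earthquake along a unique higher lamination.
\end{introtheorem}

The set $\U$ has an intrinsic description. We call a point \emph{balanced} if the coordinate vectors $\partial/\partial x_i$ of all seeds generate its tangent space as a convex cone. This makes sense for the positive part $\X$ of any cluster variety, whose tropicalization we denote by $\La$.

\begin{introtheorem}[Theorem \ref{thm:main}]\label{thm:B}
For a quiver with a reddening sequence, the set $\U\subset\X$ of balanced points is open, connected and non-empty, and \eqref{eq:pre} has a continuous extension to $\La\times\U$ that is equivariant under the cluster modular group. For $x\in\U$, the map $\lambda\mapsto E_\lambda(x)$ is a volume-preserving bi-Lipschitz homeomorphism $\La\to\X$. In the coordinates of any seed it is at bounded distance from the identity.
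\end{introtheorem}

Theorem \ref{thm:A} follows because Fuchsian points are balanced (Proposition \ref{prop:fuchsian}). We also obtain an infinitesimal earthquake theorem (Corollary \ref{cor:inf}), and a consequence for Hitchin representations of closed surfaces (Corollary \ref{cor:closed}).

The construction uses the scattering diagram of Gross, Hacking, Keel and Kontsevich \cite{GHKK}. It attaches to a generic lamination $\lambda$ a formal change of coordinates $\Theta_\lambda$, which plays the role of shear coordinates along $\lambda$. We set
\[
E_\lambda(x)=\Theta_\lambda\big(\Theta_\lambda^{-1}(x)+\lambda\big).
\]
The main difficulty is to give this formula a meaning at points of geometric interest. We prove that every balanced point lies in the image of the domain of convergence of every $\Theta_\lambda$, with estimates independent of $\lambda$ (Proposition \ref{prop:chart}). The jumps of $\Theta_\lambda$ across walls cancel in the formula, so that $E_\lambda(x)$ is Lipschitz in $\lambda$ with Jacobian $1$. A degree argument finishes the proof.

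\begin{remark}
Goncharov and Shen \cite{GS19} proposed another definition of earthquakes, by Hamiltonian flows of cluster length functions, and conjectured an earthquake theorem for it. We do not claim that our earthquakes agree with theirs. Convexity of cluster functions, which we use throughout, is also used in \cite{GS19,Ish26}.
\end{remark}

\begin{remark}
We prove nothing about base points that are not balanced, and such points exist for some quivers (Example \ref{ex:kronecker}). Outside the cluster cones our earthquakes are defined analytically, not by cutting along a subset of $S$. Closed surfaces are treated only after cutting along a curve.
\end{remark}

\section{Preliminaries}

\subsection{Cluster varieties}

We refer to \cite{FG09,FZ07} for background. A quiver with $r\geq1$ vertices is a skew-symmetric integer matrix $B=(b_{ij})$. Put $[t]_+=\max(t,0)$. We use logarithmic coordinates. Mutation at $k$ replaces $B$ by $B'=\mu_kB$, and $x\in\R^r$ by
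\begin{equation}\label{eq:xmut}
x_k'=-x_k,\qquad x_i'=x_i+[b_{ik}]_+x_k-b_{ik}\log(1+e^{x_k})\quad(i\neq k).
\end{equation}
Iterating, we obtain the global charts of a manifold $\X$, one for each seed. Replacing $\log(1+e^{x_k})$ by $[x_k]_+$ gives the charts of a piecewise linear manifold $\La$. All transition maps are bi-Lipschitz and preserve Lebesgue measure. The cluster modular group acts on $\X$ and $\La$ by identifying seeds with isomorphic quivers. We fix an initial seed and use it to identify both spaces with $\R^r$.

Let $\A=\R^r\times\R^r$, with coordinates $(a,x)$, and put $y=x-Ba$. We lift \eqref{eq:xmut} to $\A$ by keeping $a_j$ for $j\neq k$ and setting
\begin{equation}\label{eq:amut}
a_k'=-a_k+\sum_j[-b_{kj}]_+a_j+\log(1+e^{x_k}).
\end{equation}
Then $y'=x'-B'a'$ is given by $y_k'=-y_k$ and $y'_i=y_i+[b_{ik}]_+y_k$. This remains true if $\log(1+e^{x_k})$ is replaced by any other function in both \eqref{eq:xmut} and \eqref{eq:amut}.

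Up to monomials in the $e^{y_j}$, the functions $e^{a_i}$ of the various seeds are the \emph{cluster variables} with principal coefficients. Each cluster variable has the form $e^{\langle g,a\rangle}F(e^x)$, where $g\in\Z^r$ is its \emph{$g$-vector} and $F$ is a polynomial with non-negative coefficients and constant term $1$ \cite{FZ07,GHKK}. The initial ones are $A_i=e^{a_i}$.

\begin{ass}
The quiver has a reddening sequence. Thus there are cluster variables $A_i^\dagger=e^{-a_i}F_i^\dagger(e^x)$ for $i=1,\dots,r$.
\end{ass}

The assumption does not depend on the initial seed \cite{Mul16}. Let $\Po$ consist of all cluster variables and the functions $e^{\pm y_i}$. Let $\Po_0\subset\Po$ consist of the $A_i$, the $A_i^\dagger$ and the $e^{\pm y_i}$.

\subsection{Balanced points}

\begin{defi}
For $x\in\X$, let $\Co_x\subset T_x\X$ be the convex cone generated by the coordinate vectors $\partial/\partial x_i$ of all seeds. The point $x$ is \emph{balanced} if $\Co_x=T_x\X$. The set of balanced points is denoted by $\U$.
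\end{defi}

Clearly $\U$ is open and invariant under the cluster modular group.

A tangent vector of $\A$ that annihilates $y$ has the form $(\alpha,B\alpha)$. Differentiating \eqref{eq:amut}, we see that mutation changes only $\alpha_k$, by
\begin{equation}\label{eq:lin}
\alpha_k'=-\alpha_k+\sum_j\beta_j\alpha_j,\qquad\beta_j=[-b_{kj}]_++\frac{e^{x_k}}{1+e^{x_k}}\,b_{kj}.
\end{equation}

\begin{lemma}\label{lem:dual}
The following are equivalent.
\begin{enumerate}
\item The point $x$ is balanced.
\item If $\alpha\in\R^r$ and all its iterated transforms under \eqref{eq:lin} have non-negative entries, then $\alpha=0$.
\item The differentials of the functions in $\Po$ generate the cotangent space of $\A$ at $(a,x)$ as a convex cone, for one and hence for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:xmut}, a vector $v\in T_x\X$ transforms by $v_k'=-v_k$ and $v_j'=v_j+\beta_jv_k$. So $\sum\alpha_iv_i$ is independent of the seed, and the vectors $\alpha$ in (2) are the linear forms that are non-negative on $\Co_x$. They also correspond to the tangent vectors of $\A$ on which $dP\geq0$ for all $P\in\Po$. It remains to recall that a proper convex cone lies in a closed half-space.
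\end{proof}

A \emph{potential} is a finite linear combination of functions in $\Po$ with positive coefficients, in which every element of $\Po_0$ occurs. It is a sum of exponentials with positive coefficients that contains the terms $e^{\pm a_i}$ and $e^{\pm y_i}$. Hence it is proper and has positive definite Hessian, and its minimum is its only critical point. Write $\Omega_R=\{x\mid x_i<-R\text{ for all }i\}$.

\begin{lemma}\label{lem:connected}
A point $x$ is balanced if and only if $(a,x)$ is the minimum of a potential, for one and hence for all $a$. The set $\U$ is connected and contains $\Omega_R$ for large $R$.
\end{lemma}

\begin{proof}
If $x$ is balanced, then $-\sum_{P\in\Po_0}dP$ is a non-negative combination of differentials of functions in $\Po$ at $(a,x)$. This yields a potential that is critical there. Conversely, the differentials of the functions in $\Po_0$ span the cotangent space. So a critical point of a potential satisfies condition (3) of Lemma \ref{lem:dual}.

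If $H_0$ and $H_1$ are potentials, so is $(1-t)H_0+tH_1$ for $0\le t\le1$, and its minimum depends continuously on $t$. Thus $\U$ is connected. Finally, as all $x_i$ tend to $-\infty$, the covectors $d\log P$ for $P\in\Po_0$ converge to $\pm da_i$ and $\pm dy_i$, which generate the cotangent space as a cone.
\end{proof}

\begin{ex}\label{ex:kronecker}
Let $r=2$ and $b_{12}=3$. On the locus $y=0$, the cluster variables form a sequence with $A_{m+1}A_{m-1}=1+A_m^3$. At the point $A_0=A_1=2$ we have $A_m\geq2$ for all $m\in\Z$. Rule \eqref{eq:lin} reads $\alpha_{m+1}+\alpha_{m-1}=3A_m^3(1+A_m^3)^{-1}\alpha_m$, and the factor on the right exceeds $2$. Starting with $\alpha_0=\alpha_1=1$ we get $\alpha_m\geq1$ for all $m$. This point is not balanced.
\end{ex}

\subsection{Scattering diagrams}

For non-zero $\nu\in\Z_{\geq0}^r$, the monomial $e^{\langle\nu,z\rangle}$ has \emph{degree} $|\nu|=\sum\nu_i$. Let $\mathcal H_N$ be the finite arrangement of hyperplanes $\nu^\perp\subset\R^r$ with $|\nu|\leq N$. We call $\lambda\in\R^r$ \emph{generic} if it lies on no hyperplane of any $\mathcal H_N$. Generic points have full measure.

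The following theorem collects what we need from \cite{GHKK}. In the language used there, $\hT_\lambda$ is the path-ordered product from the positive chamber to $\lambda$, and the series in (S2) is a theta function with endpoint $\lambda$.

\begin{theorem}[{\cite[Theorems 1.12, 1.13, 3.5, 4.9 and Proposition 3.6]{GHKK}}]
For every generic $\lambda$ there is a tuple $F^\lambda=(F_1^\lambda,\dots,F_r^\lambda)$ of formal power series in $e^{z_1},\dots,e^{z_r}$ with constant term $1$ such that the formal maps
\[
\Theta_\lambda(z)=z+B\log F^\lambda(z),\qquad\hT_\lambda(a,z)=\big(a+\log F^\lambda(z),\,\Theta_\lambda(z)\big)
\]
have the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item If $\lambda\in\R_{>0}^r$, then $\hT_\lambda$ is the identity. Modulo terms of degree greater than $N$, the map $\hT_\lambda$ depends only on the chamber of $\mathcal H_N$ containing $\lambda$. If $\lambda,\lambda'$ lie in adjacent chambers separated by $\nu^\perp$, with $\nu$ primitive, then to this order $\hT_{\lambda'}=\hT_\lambda\circ\Psi$, where
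\[
\Psi(a,z)=(a+\varphi\,\nu,\ z+\varphi\,B\nu)
\]
and $\varphi$ is a power series in $e^{\langle\nu,z\rangle}$ without constant term.
\item If $A$ is a cluster variable with $g$-vector $g$, then $A\circ\hT_\lambda$ is the product of $e^{\langle g,a\rangle}$ and a power series in $e^z$ with non-negative coefficients and constant term $1$. In particular, the $F_i^\lambda$ have non-negative coefficients.
\item Let $\widehat\mu$ be the mutation \eqref{eq:xmut}, \eqref{eq:amut}. Let $\widehat L$ be the linear map obtained from it by replacing $\log(1+e^{x_k})$ by $x_k$ if $\lambda_k>0$ and by $0$ if $\lambda_k<0$, and let $L$ be its $x$-component. Suppose that $\lambda'=L\lambda$ is generic, and let $\hT'_{\lambda'}$ be the map associated with $B'$. Then for every $i$, the sums of exponentials
\[
(e^{a_i'}\circ\widehat\mu)\circ\hT_\lambda\qquad\text{and}\qquad e^{a_i'}\circ\hT'_{\lambda'}\circ\widehat L
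\]
agree term by term.
\end{enumerate}
\end{theorem}

Note that $\hT_\lambda$ preserves $y$, and that $\lambda'$ in (S3) is the coordinate vector of $\lambda\in\La$ in the mutated seed.

\section{Scattering charts}

In this section we turn the formal maps $\Theta_\lambda$ into charts that cover $\U$. Throughout, $\lambda$ is generic, and \emph{uniform} means independent of $\lambda$.

We begin with convergence near $e^z=0$. For related analyticity statements in wall-crossing see \cite{KS22}.

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item The formal maps $\Theta_\lambda$ and $\hT_\lambda$ have Jacobian determinant $1$.
\item Every monomial $e^{\langle\nu,z\rangle}$ of $F_i^\lambda$ satisfies $\langle\nu,\lambda\rangle\leq0$.
\item On a uniform polydisc around the origin, the series $F_i^\lambda$, $\Theta_\lambda-\mathrm{id}$ and $\Theta_\lambda^{-1}-\mathrm{id}$ are uniformly bounded holomorphic functions of $e^{z_1},\dots,e^{z_r}$.
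\end{enumerate}
\end{lemma}

\begin{proof}
Each $\Psi$ in (S1) has Jacobian determinant $1$, because $\langle\nu,B\nu\rangle=0$. This gives (1). We can reach the chamber of $\lambda$ from the positive chamber by crossing only hyperplanes that separate the two. These satisfy $\langle\nu,\lambda\rangle<0$, which gives (2).

For (3), write $\ll$ for coefficientwise majorization and put $Z=e^z$. We have $A_iA_i^\dagger=F_i^\dagger(e^x)$. Composing with $\hT_\lambda$ and applying (S2) to $A_i^\dagger$, we get
\[
F_i^\lambda(z)\ll F_i^\dagger\big(e^{\Theta_\lambda(z)}\big).
\]
Let $f=\sum_i(F_i^\lambda-1)$, $q=\sum_i(F_i^\dagger-1)$ and $b=\max_j\sum_i|b_{ji}|$. Since $(F_i^\lambda)^{\pm1}\ll(1-f)^{-1}$, it follows that
\[
f\ll q\big((1-f)^{-b}Z\big).
\]
The polynomial $q$ has no constant term. By induction on the degree, $f$ is therefore majorized by the solution $f_0$ of $f_0=q((1-f_0)^{-b}Z)$ with $f_0(0)=0$. This solution does not depend on $\lambda$, and it is holomorphic near $0$ by the implicit function theorem. The claims on $\Theta_\lambda^{\pm1}$ follow from this and from the inverse function theorem in the variables $Z$.
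\end{proof}

\begin{defi}
Let $D_\lambda\subset\R^r$ be the interior of the set on which all the series $F_i^\lambda$ converge. The \emph{scattering chart} of $\lambda$ is the real analytic map $\Theta_\lambda\colon D_\lambda\to\X$.
\end{defi}

The set $D_\lambda$ is convex and contains some $\Omega_R$. By Lemma \ref{lem:formal}, the map $\Theta_\lambda$ is a local diffeomorphism with Jacobian determinant $1$.

\begin{lemma}\label{lem:landau}
For each $P\in\Po$, the series of $P\circ\hT_\lambda$ converges to this function on all of $\R^r\times D_\lambda$.
\end{lemma}

\begin{proof}
This holds on $\R^r\times\Omega_R$ for large $R$. Consider a line joining such a point to a given point of $\R^r\times D_\lambda$. On it, the series is the Laplace transform of a positive measure. By Landau's theorem \cite[Theorem II.5b]{Wid41}, a finite endpoint of its interval of convergence is a singular point. But $P\circ\hT_\lambda$ is real analytic on the convex set $\R^r\times D_\lambda$.
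\end{proof}

The next estimate is the heart of the argument. It says that a scattering chart cannot stop converging while its image stays in a compact set of balanced points.

\begin{prop}\label{prop:estimate}
For every compact set $K\subset\U$ there are uniform constants $\eta,C>0$ with the following property. If $z_0\in D_\lambda$ and $\Theta_\lambda(z_0)\in K$, then $|z_0|\leq C$, the $\eta$-ball around $z_0$ lies in $D_\lambda$, and $F_i^\lambda\leq C$ on this ball.
\end{prop}

\begin{proof}
We may assume that $K$ is a small ball. Then there is a finite family $P_1,\dots,P_s\in\Po$ containing $\Po_0$, and there are numbers $c_j\geq1$ depending continuously on $w_*\in\{0\}\times K$, such that
\[
\sum_jc_j\,d\log P_j=0\qquad\text{at }w_*.
\]
Put $u_j=P_j/P_j(w_*)-1$. Then $\sum c_ju_j$ vanishes to second order at $w_*$. The functions $u_j$ include a system of local coordinates, coming from the $A_i$ and the $e^{y_i}$. So near $w_*$ we have
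\begin{equation}\label{eq:G}
\sum_jc_ju_j=G(u_1,\dots,u_s),\qquad G\ll\sum_{m\geq2}C_1^m(u_1+\dots+u_s)^m,
\end{equation}
for a power series $G$. By Cauchy's estimates, $C_1\geq1$ can be chosen independent of $w_*$.

Let $w_0=(-\log F^\lambda(z_0),z_0)$ and $w_*=\hT_\lambda(w_0)\in\{0\}\times K$. Let $\zeta$ be a real vector with $|d\hT_\lambda(w_0)\zeta|\leq1$. By (S2) and Lemma \ref{lem:landau}, there are probability measures $\pi_j$ on $\R$ such that for small $|t|$
\[
1+u_j\big(\hT_\lambda(w_0+t\zeta)\big)=\int e^{t\xi}\,d\pi_j(\xi).
\]
The integral is just the series of $P_j\circ\hT_\lambda/P_j(w_*)$ at $w_0+t\zeta$. Let $m_{j,l}$ be the $l$-th moment of $\pi_j$. Our choice of $\zeta$ gives $\sum_j|m_{j,1}|\leq C_2$ with a uniform constant $C_2>0$. For even $N$, consider the polynomial
\[
M(t)=\sum_j\sum_{l=1}^N|m_{j,l}|\frac{t^l}{l!}
\]
and its even part $M^{\mathrm{ev}}$. Even moments are non-negative. Hence no cancellation occurs in the even coefficients on the left of \eqref{eq:G}, and we obtain
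\[
M^{\mathrm{ev}}(t)\leq\sum_{m\geq2}\big(C_1M(t)\big)^m\qquad(t\geq0).
\]
On the other hand, for $l\geq1$ and $\tau\in\R$ we have
\[
\frac{|\tau|^{2l+1}}{(2l+1)!}\leq\frac{\tau^{2l}}{(2l)!}+\frac{\tau^{2l+2}}{(2l+2)!},
\]
so that $M(t)\leq C_2t+3M^{\mathrm{ev}}(t)$. Put $\theta=1/(12C_1^2)$. As long as $M(t)\leq\theta$, the two estimates give $M(t)\leq C_2t+6C_1^2M(t)^2$, and thus $M(t)\leq2C_2t$. Since $M(0)=0$, the polynomial $M$ cannot reach the value $\theta$ on $[0,\eta_1]$, where $\eta_1=\theta/(4C_2)$. Letting $N\to\infty$, we conclude that $\int\cosh(\eta_1\xi)\,d\pi_j\leq2$.

It follows that the series of all $P_j\circ\hT_\lambda$ converge, and are uniformly bounded, on the ellipsoid
\[
\mathcal E=\big\{w_0+\zeta\ \big|\ |d\hT_\lambda(w_0)\zeta|\leq\eta_1\big\}.
\]
By (S2), each of these series is at least its leading term. For the functions in $\Po_0$, the leading terms are $e^{\pm a_i}$ and $e^{\pm(z-Ba)_i}$. Hence $\mathcal E$ lies in a uniform bounded set. The volume of $\mathcal E$ is fixed, because $\det d\hT_\lambda=1$. So $\mathcal E$ contains a ball of uniform radius around $w_0$. On this ball, $F_i^\lambda=e^{-a_i}\,A_i\circ\hT_\lambda$ converges and is uniformly bounded.
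\end{proof}

\begin{prop}\label{prop:chart}
Every $x\in\U$ has exactly one preimage $z=\Theta_\lambda^{-1}(x)$ in $D_\lambda$, and $z+t\lambda\in D_\lambda$ for all $t\geq0$. Each point of $\U$ has a uniform complex neighborhood to which the maps
\[
x\mapsto\Theta_\lambda\big(\Theta_\lambda^{-1}(x)+\lambda\big)-\lambda\qquad\text{and}\qquad J_\lambda(x):=d\Theta_\lambda\big(\Theta_\lambda^{-1}(x)+\lambda\big)
\]
extend holomorphically with uniform bounds.
\end{prop}

\begin{proof}
For uniqueness, choose a potential $H$ with minimum $(0,x)$. By Lemma \ref{lem:landau} and (S2), the function $H\circ\hT_\lambda$ is strictly convex on $\R^r\times D_\lambda$. Every preimage of $x$ gives a critical point of it, so there is at most one.

Now let $K$ and $z_0$ be as in Proposition \ref{prop:estimate}. For complex $z$ with $|z-z_0|<\eta$ and for $t\geq0$, positivity of the coefficients and Lemma \ref{lem:formal}(2) give
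\[
|F_i^\lambda(z+t\lambda)|\leq F_i^\lambda(\operatorname{Re}z)\leq C,\qquad F_i^\lambda(z_0+t\lambda)\geq1.
\]
Thus $z_0+t\lambda\in D_\lambda$. By Cauchy's estimates, $\log F^\lambda(z+t\lambda)$ is holomorphic and uniformly bounded on a smaller uniform ball around $z_0$. The same then holds for $\Theta_\lambda(z+t\lambda)-t\lambda$ and, after shrinking the ball again, for its derivative.

Take $t=0$ and recall that $\det d\Theta_\lambda=1$. The inverse function theorem gives a holomorphic inverse of $\Theta_\lambda$ on a complex ball of uniform radius around $\Theta_\lambda(z_0)$. This inverse sends real points to $D_\lambda$. Hence $\Theta_\lambda(D_\lambda)\cap\U$ is open and closed in $\U$. It contains $\Omega_R$ for large $R$, by Lemmas \ref{lem:connected} and \ref{lem:formal}(3). Since $\U$ is connected, it is all of $\U$. The last claim follows by taking $t=1$.
\end{proof}

\section{Earthquake deformations}

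\subsection{Earthquakes along generic laminations}

\begin{defi}
For generic $\lambda$ and $x\in\U$, the \emph{left earthquake} of $x$ along $\lambda$ is
\[
E_\lambda(x):=\Theta_\lambda\big(\Theta_\lambda^{-1}(x)+\lambda\big).
\]
\end{defi}

Since $\Theta_{t\lambda}=\Theta_\lambda$ for $t>0$, the path $t\mapsto E_{t\lambda}(x)$ is a straight ray in the scattering chart of $\lambda$. The chart jumps whenever $\lambda$ crosses a wall. We now show that these jumps do not affect the earthquake.

\begin{lemma}\label{lem:integral}
Let $x\in\U$. The map $\lambda\mapsto J_\lambda(x)$ is continuous on the set of generic points. If $\lambda_0,\lambda_1$ are generic and $\lambda_s=(1-s)\lambda_0+s\lambda_1$, then
\begin{equation}\label{eq:integral}
E_{\lambda_1}(x)-E_{\lambda_0}(x)=\int_0^1J_{\lambda_s}(x)\,(\lambda_1-\lambda_0)\,ds.
\end{equation}
\end{lemma}

The integral makes sense because $\lambda_s$ is generic for all but countably many $s$.

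\begin{proof}
Let $\lambda$ range over a bounded set. By Lemma \ref{lem:formal}(3), the maps $E_\lambda(x)-x-\lambda$ and $J_\lambda(x)$ are given by power series in $e^x$, which are uniformly bounded on a uniform polydisc. We first prove both claims for each coefficient of these series.

Work modulo terms of degree greater than $N$. For a chamber $C$ of $\mathcal H_N$, let $\Theta_C$ be the common value of $\Theta_\lambda$ on $C$. For arbitrary $\lambda\in\R^r$ put
\[
E_{C,\lambda}(x)=\Theta_C\big(\Theta_C^{-1}(x)+\lambda\big).
\]
Its coefficients are smooth in $\lambda$, and its derivative in $\lambda$ at a generic point of $C$ is $J_\lambda(x)$. This gives continuity of the coefficients of $J_\lambda$.

Let $C,C'$ be adjacent along $\nu^\perp$, and let $\lambda\in\nu^\perp$. The map $\Psi$ of (S1) commutes with translation of $z$ by $\lambda$, since $\varphi$ depends only on $\langle\nu,z\rangle$. Hence $E_{C,\lambda}=E_{C',\lambda}$. Any two chambers whose closures contain a point $\lambda$ are joined by a chain of adjacent chambers whose common walls contain $\lambda$. So the coefficients of $E_\lambda$ extend to continuous, piecewise smooth functions of $\lambda$. This proves \eqref{eq:integral} coefficientwise.

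Both claims therefore hold for $x\in\Omega_R$, with $R$ large. By Proposition \ref{prop:chart}, all maps involved have uniformly bounded holomorphic extensions near each point of the connected set $\U$. Vitali's theorem extends the first claim to all $x\in\U$. Both sides of \eqref{eq:integral} are then real analytic on $\U$, and the identity theorem extends the second claim.
\end{proof}

\subsection{The earthquake theorem}

\begin{theorem}\label{thm:main}
The left earthquake extends uniquely to a continuous map $\La\times\U\to\X$, which has the following properties.
\begin{enumerate}
\item It does not depend on the initial seed, and it is equivariant under the cluster modular group.
\item If $\lambda$ has non-negative coordinates in a seed, then $E_\lambda(x)=x+\lambda$ in that seed.
\item If $B\nu=0$, then $\langle\nu,E_\lambda(x)\rangle=\langle\nu,x+\lambda\rangle$.
\item For each $x\in\U$, the difference $E_\lambda(x)-\lambda$ is bounded in $\lambda$.
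\item For each $x\in\U$, the map $\lambda\mapsto E_\lambda(x)$ is a volume-preserving bi-Lipschitz homeomorphism from $\La$ onto $\X$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:chart} and \eqref{eq:integral}, the map $(\lambda,x)\mapsto E_\lambda(x)$ is Lipschitz on the set of generic $\lambda$, locally uniformly in $x$, and locally Lipschitz in $x$, uniformly in $\lambda$. So it extends continuously. Claim (4) is contained in Proposition \ref{prop:chart}. Claim (3) holds because $\Theta_\lambda(z)-z$ lies in the image of $B$.

For (1), use the notation of (S3). By continuity we may assume that both $\lambda$ and $\lambda'$ are generic. By Lemma \ref{lem:landau}, the series in (S3) converge on $\R^r\times D_\lambda$. Hence $L$ maps $D_\lambda$ into the domain of $\Theta'_{\lambda'}$. The maps $\widehat\mu\circ\hT_\lambda$ and $\hT'_{\lambda'}\circ\widehat L$ have the same $a'$-components by (S3). They have the same $y'$-components by the observation following \eqref{eq:amut}. So $\mu\circ\Theta_\lambda=\Theta'_{\lambda'}\circ L$, where $\mu$ is the map \eqref{eq:xmut}. With $z=\Theta_\lambda^{-1}(x)$, uniqueness of preimages gives
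\[
E'_{\lambda'}(\mu(x))=\Theta'_{\lambda'}(Lz+L\lambda)=\mu\big(E_\lambda(x)\big).
\]
This is independence of the seed. Equivariance follows, since the construction depends only on the quiver. Claim (2) follows from (1), (S1) and continuity.

It remains to prove (5). Fix $x$ and write $e(\lambda)=E_\lambda(x)$. By Lemma \ref{lem:integral}, the Lipschitz map $e$ is differentiable at every generic $\lambda$, with derivative $J_\lambda(x)$. These matrices are uniformly bounded and have determinant $1$, so their inverses are uniformly bounded as well. If $r=1$, then $e$ is a translation. If $r\geq2$, then $e$ is a non-constant quasiregular map. By Reshetnyak's theorem it is open and discrete, and all its local degrees are positive \cite[Section I.4]{Ric93}.

By (4), the map $e$ is proper and properly homotopic to the identity. So the local degrees at the points of any fiber add up to $1$. Hence each fiber is a single point, and $e$ is a quasiconformal homeomorphism. Its inverse is quasiconformal \cite[Corollary II.6.5]{Ric93} and has bounded derivative, so it is Lipschitz. Finally, $e$ preserves volume because its Jacobian is $1$ almost everywhere.
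\end{proof}

Together with Lemma \ref{lem:connected}, this proves Theorem \ref{thm:B}. By (4), we have $E_{t\lambda}(x)/t\to\lambda$ as $t\to\infty$. Thus for $\lambda\neq0$ the earthquake path converges to the projective class of $\lambda$ in the tropical boundary of $\X$, as it does in Teichm\"uller space.

\begin{cor}\label{cor:inf}
For $x\in\U$, the map $\lambda\mapsto\frac{d}{dt}\big|_{t=0^+}E_{t\lambda}(x)$ is a bi-Lipschitz homeomorphism from $\La$ onto $T_x\X$.
\end{cor}

\begin{proof}
The maps $\lambda\mapsto(E_{t\lambda}(x)-x)/t$ are bi-Lipschitz with constants independent of $t$. As $t\to0$, they converge at generic points, and hence everywhere. The limit is a bi-Lipschitz embedding of $\R^r$ in $\R^r$. Its image is closed, and it is open by invariance of domain.
\end{proof}

\section{Earthquakes of positive representations}

\subsection{Higher Teichm\"uller spaces}

Let $S$ be as in the introduction. We recall some facts from \cite{FG06}. A point of $\X_n=\X_n(S)$ is a conjugacy class of positive representations $\pi_1(S)\to\PGL{n}$ with a \emph{framing}, that is, an invariant flag at each puncture. An ideal triangulation without self-folded triangles determines a seed. It has coordinates $x_{e,1},\dots,x_{e,n-1}$ for each edge $e$, and $(n-1)(n-2)/2$ coordinates for each triangle. There are no arrows between the vertices belonging to the interiors of different triangles. Those of one triangle span the quiver $Q_n$ with vertices $(k,l)$, for $k,l\geq1$ and $k+l<n$, and arrows
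\[
(k,l)\to(k+1,l)\to(k,l+1)\to(k,l).
\]

At each puncture, the Weyl group acts on $\X_n$ by changing the framing. Goncharov and Shen proved that the cluster modular group contains these Weyl groups and the mapping class group, and that the Donaldson--Thomas transformation is a cluster transformation \cite[Theorems 1.2 and 1.3]{GS18}. The latter means that our standing assumption holds.

A point of $\X_2$ is a hyperbolic structure with cusps or geodesic boundary, together with a choice of fixed point for the holonomy at each puncture. The irreducible representation $\PGL2\to\PGL n$ induces an embedding $\iota\colon\X_2\to\X_n$, whose image is the \emph{Fuchsian locus}. On it, all $x_{e,k}$ equal the shear coordinate $x_e$, and the triangle coordinates vanish. Let $w_p$ be the involution of $\X_2$ that switches the fixed point at the puncture $p$. Under $\iota$ it corresponds to the longest element of the Weyl group at $p$. Put $w=\prod_pw_p$.

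To prove that Fuchsian points are balanced, we treat the edges and the triangles separately.

\subsection{Shears along arcs}

On $\X_2$, shear coordinates are defined for every ideal triangulation, self-folded or not \cite{FG07}. For an ideal arc $e$, the vector field $\sigma_e=\partial/\partial x_e$ does not depend on the triangulation containing $e$.

\begin{lemma}\label{lem:arcs}
At every point $x\in\X_2$, the vectors $\sigma_e$ and $w_*\sigma_e$ generate $T_x\X_2$ as a convex cone.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the cone they generate, and put $\tau_e=\sigma_e+w_*\sigma_e$. The signed boundary lengths are linear in shear coordinates and change sign under $w$. So $\tau_e$ annihilates them. A tangent vector with this property is determined by its class in $H^1(\pi_1(S),\mathfrak{sl}_2)$.

The class of $\sigma_e$ is given by the cocycle that adds, whenever a lift of $e$ is crossed, the unit infinitesimal translation to the left along the geodesic joining the two chosen fixed points. For $w_*\sigma_e$ one uses the two other fixed points. Let $e^\perp$ be the common perpendicular of the two peripheral axes, where for a parabolic element we let $e^\perp$ end at its fixed point. The reflection in $e^\perp$ exchanges the two translations. So their sum is a multiple of the unit left translation along $e^\perp$. The multiple is positive: if $e^\perp=(0,\infty)$ in the upper half-plane and the chosen fixed points are $s,t$ with $|s|<|t|$, it equals $2(t+s)/(t-s)$, read as $2$ if $t=\infty$.

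We now find a positive relation among the $\tau_e$, using the Voronoi spine as in \cite{BE88,Ush99}. Identify $\mathfrak{sl}_2$ with $\R^{2,1}$, so that the unit translations along a geodesic are its unit normals. Let $Y\subset\mathbb H^2$ be the convex hull of the limit set. For each maximal peripheral subgroup choose, equivariantly, a fixed vector $u$ such that $h_u(q)=-\langle u,q\rangle$ is positive on the interior of $Y$. Divide $Y$ into cells according to which $h_u$ is smallest. The cells are convex and locally finite, and each of them covers an annulus around a puncture. Their common boundaries form a tree with geodesic edges, which covers a finite spine of $S$. The dual arcs $e_1,\dots,e_s$ cut $S$ into ideal polygons, whose lifts correspond to the vertices of the tree.

For a vertex $q$ put $\Phi(q)=q/\min_uh_u(q)$. Let $[q,q']$ be an edge between the cells of $u$ and $u'$, dual to a lift of $e_j$. Then $\Phi(q')-\Phi(q)$ is orthogonal to $u$ and $u'$, and these two vectors span the plane of $e_j^\perp$. Hence $\Phi(q')-\Phi(q)$ is a positive multiple of the unit normal of $e_j^\perp$ that points in the direction from $q$ to $q'$. Since $\Phi$ is equivariant, its jumps define a coboundary. So there are $c_j>0$ with
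\[
\sum_jc_j\tau_{e_j}=0.
\]
In particular, $\mathcal K$ contains the linear span $V$ of the $\sigma_{e_j}$.

The quotient $T_x\X_2/V$ is the direct sum, over the polygons, of the spaces of infinitesimal motions of their vertices modulo $\mathfrak{sl}_2$. We claim that each such motion is a non-negative combination of shears along diagonals. This is the finite case of the infinitesimal earthquake theorem \cite{Gar95}. Indeed, in the Klein model a motion assigns a height to each vertex, and $\mathfrak{sl}_2$ corresponds to the affine functions. With a suitable sign convention for heights, the convex envelope is affine on the triangles of a triangulation and changes by a non-negative left shear across each diagonal. Thus $\mathcal K$ maps onto $T_x\X_2/V$, and $\mathcal K=T_x\X_2$.
\end{proof}

\subsection{Triangles}

\begin{lemma}\label{lem:triangle}
For $n\geq3$, the point $x=0$ of the cluster variety of $Q_n$ is balanced.
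\end{lemma}

\begin{proof}
For an upper unitriangular $n\times n$ matrix, let $\Delta^i_{k,l}$ be the minor with rows $i,\dots,i+k-1$ and columns $i+l,\dots,i+l+k-1$. It equals $1$ if $k=0$ or $l=0$. The Desnanot--Jacobi identity reads
\begin{equation}\label{eq:T}
\Delta^i_{k,l}\Delta^{i+1}_{k,l}=\Delta^i_{k+1,l}\Delta^{i+1}_{k-1,l}+\Delta^i_{k,l+1}\Delta^{i+1}_{k,l-1}\qquad(k,l\geq1,\ i+k+l\leq n).
\end{equation}
We use the standard cluster structure on the unitriangular group \cite{BFZ05}, \cite[Section 13]{GLS11}. Its initial cluster consists of the $\Delta_{k,l}=\Delta^1_{k,l}$ with $k,l\geq1$ and $k+l\leq n$. Those with $k+l=n$ are frozen, and the others span the quiver $Q_n$. The identities \eqref{eq:T} are exchange relations: they occur when, for $i=1,2,\dots$, one mutates the vertices with $k+l\leq n-i$ in order of increasing $k+l$. So every $\Delta^i_{k,l}$ with $k,l\geq1$ is a cluster variable or frozen.

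Consider the principal $\mathfrak{sl}_2$-triple
\[
e=\sum_iE_{i,i+1},\qquad h=\mathrm{diag}(n-1,n-3,\dots,1-n),\qquad f=\sum_ii(n-i)E_{i+1,i},
\]
where the $E_{i,j}$ are the matrix units, and put $u_0=\exp(e)$. By \eqref{eq:T}, at $u_0$ we have $\Delta^i_{k,l}=G(k)G(l)/G(k+l)$, where $G(m)=0!\,1!\cdots(m-1)!$. Therefore
\[
e^{x_{k,l}}=\frac{\Delta_{k+1,l}\,\Delta_{k-1,l+1}\,\Delta_{k,l-1}}{\Delta_{k-1,l}\,\Delta_{k+1,l-1}\,\Delta_{k,l+1}}=1,
\]
and $u_0$ lies over the point $x=0$.

Let $\alpha$ be a vector all of whose transforms under \eqref{eq:lin} are non-negative. The $\Delta_{k,l}$ are local coordinates at $u_0$. So there is a tangent vector $\delta$ at $u_0$ that annihilates the frozen variables and satisfies $\delta\log\Delta_{k,l}=\alpha_{k,l}$ for the others. Differentiating the exchange relations gives \eqref{eq:lin}. Hence $\delta\Delta^i_{k,l}\geq0$ for all $i,k,l$.

Write $\delta=u_0Y$ with $Y$ strictly upper triangular. In the principal $\mathrm{SL}(2,\R)$ we have $u_0=\exp(f)\,s\exp(f)$, with $s$ antidiagonal. The frozen variables are the upper right corner minors, which are invariant under multiplication by lower unitriangular matrices on either side. So $\delta\log\Delta_{k,n-k}$ is the sum of the last $k$ diagonal entries of $Z=\mathrm{Ad}(\exp f)Y$. Summing over $k$, we obtain
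\[
0=-\tfrac12\operatorname{tr}(hZ)=-\tfrac12\operatorname{tr}\big((h-2f)Y\big)=\sum_ii(n-i)\,\delta\Delta^i_{1,1}.
\]
Thus $\delta\Delta^i_{1,1}=0$ for all $i$.

Suppose now that $\delta$ annihilates all minors with $k+l=m$, where $2\leq m<n$. Then it annihilates the left side of \eqref{eq:T} for $k+l=m$. All four minors on the right are positive and have non-negative derivative. So $\delta$ annihilates each of them, and hence all minors with $k+l=m+1$. By induction $\alpha=0$, and Lemma \ref{lem:dual} applies.
\end{proof}

\subsection{The earthquake theorem in higher rank}

\begin{prop}\label{prop:fuchsian}
Every Fuchsian point of $\X_n(S)$ is balanced.
\end{prop}

\begin{proof}
Fix $x\in\X_2$ and let $\Co=\Co_{\iota(x)}$. Call an arc \emph{good} if it does not bound a once-punctured monogon. Flipping the loop of a self-folded triangle lowers the number of self-folded triangles. So every good arc $e$ belongs to a triangulation without them, and in the corresponding seed
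\[
\iota_*\sigma_e=\sum_k\partial/\partial x_{e,k}.
\]
The Weyl groups act by cluster transformations and therefore preserve the field of cones. It follows that $\Co$ contains $\iota_*w'_*\sigma_e$ for every good arc $e$ and every product $w'$ of involutions $w_p$.

Let $\ell$ be a loop that bounds a monogon with puncture $p$, and let $e$ be the good arc inside it. In a triangulation containing both, $w_p$ sends $(x_e,x_\ell)$ to $(-x_e,x_\ell+x_e)$ and fixes the other coordinates. Hence $\sigma_\ell=\sigma_e+(w_p)_*\sigma_e$. So $\Co$ contains the images of all the vectors in Lemma \ref{lem:arcs}, and therefore the subspace $\iota_*T_x\X_2$.

Now fix a triangulation without self-folded triangles. For each edge $e$, the cone $\Co$ contains $-\sum_k\partial/\partial x_{e,k}$ as well as every $\partial/\partial x_{e,k}$. So it contains the linear span $V$ of all edge directions. The quotient of the tangent space by $V$ is a direct sum, over the triangles, of copies of the tangent space at $0$ to the cluster variety of $Q_n$. By \eqref{eq:xmut}, the projection to the coordinates of one triangle commutes with mutations inside that triangle, and these mutations do not change the coordinates of the other triangles. By Lemma \ref{lem:triangle}, the image of $\Co$ in the quotient contains every summand. Thus $\Co$ is the whole tangent space.
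\end{proof}

Combining this with Theorem \ref{thm:main} gives Theorem \ref{thm:A}, in the following form.

\begin{theorem}\label{thm:surface}
The set $\U$ of balanced points of $\X_n(S)$ is a connected open neighborhood of the Fuchsian locus. The earthquake map $\La_n(S)\times\U\to\X_n(S)$ is continuous, is equivariant under the mapping class group, and agrees with \eqref{eq:pre} on the cluster cones. For every $x\in\U$ and every $x'\in\X_n(S)$ there is exactly one higher lamination $\lambda$ with $E_\lambda(x)=x'$. For fixed $x$, the map $x'\mapsto\lambda$ is a volume-preserving bi-Lipschitz homeomorphism. \qed
\end{theorem}

We finish with closed surfaces. Let $\Sigma$ be a closed oriented surface of genus at least $2$, let $c$ be an oriented non-separating simple closed curve, and put $S=\Sigma\setminus c$. A Hitchin representation $\rho$ of $\pi_1(\Sigma)$ into $\PGL n$ restricts to a point $\rho|_S\in\X_n(S)$, framed on both sides by the attracting flag of $c$.

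Let $\ell_k^\pm$ be the logarithms of the ratios of consecutive eigenvalues of the holonomy along the two sides of $c$, ordered by the framing. They are linear functions $\langle\nu,x\rangle$ with $B\nu=0$. The restrictions of Hitchin representations are exactly the points with $\ell_k^+=\ell_k^->0$ for all $k$. Two Hitchin representations have the same restriction if and only if they differ by a twist along $c$, that is, by a cataclysm along this single curve \cite[Section 7]{FG06}, \cite{BD14}.

\begin{cor}\label{cor:closed}
Let $j$ be a Fuchsian and $\rho$ an arbitrary Hitchin representation of $\pi_1(\Sigma)$. There is a unique $\lambda\in\La_n(\Sigma\setminus c)$ such that $\rho$ is obtained from $j$ by the left earthquake along $\lambda$, followed by regluing along $c$. For every $t\in[0,1]$, the point $E_{t\lambda}(j|_S)$ is the restriction of a Hitchin representation of $\pi_1(\Sigma)$.
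\end{cor}

\begin{proof}
By Theorem \ref{thm:surface}, there is a unique $\lambda$ with $E_\lambda(j|_S)=\rho|_S$. By Theorem \ref{thm:main}(3), the functions $\ell_k^\pm$ are affine in $t$ along the earthquake path. The conditions $\ell_k^+=\ell_k^->0$ hold for $t=0$ and $t=1$, and hence in between.
\end{proof}

\end{document}
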